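\documentclass[12pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}

\def\cl{{\rm cl}}
\def\acl{{\rm acl}}
\def\Spec{{\rm Spec}}
\def\C{\mathcal{C}}
\def\K{\mathcal{K}}
\def\A{\mathcal{A}}
\def\F{\mathcal{F}}

\begin{document}

\title[Spectra of computable models in finite signatures]{Computable models of uncountably categorical theories.\\ The finite signature case.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every finite subset of $\omega+1$, and every cofinite subset containing $\omega$, is the spectrum of computable models of an uncountably categorical theory in a finite signature. We also complete the classification by Andrews and Mermelstein of the spectra of flat, model complete strongly minimal theories.
\end{abstract}

\maketitle

\section{Introduction}

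This paper concerns the question of which countable models of an uncountably categorical theory in a finite signature can be computable. We begin by recalling the problem and the earlier results on it.

Suppose $T$ is a complete theory in a computable signature which is $\aleph_1$-categorical and not $\aleph_0$-categorical. By \cite{BL}, its countable models form an elementary chain $\A_0\prec\A_1\prec\cdots\prec\A_\omega$. The \textit{spectrum} $\Spec(T)$ is the set of $m\le\omega$ such that $\A_m$ has a computable presentation. The problem of describing the possible spectra goes back to Goncharov \cite{G} and to Khoussainov, Nies and Shore \cite{KNS}. The examples in \cite{G,K,KNS,N,HKS} use infinitely many relation symbols, and the problem for finite signatures has been studied separately, starting with \cite{HLZ}. The following is known.

\begin{enumerate}
\item[(1)] Apart from $\emptyset$ and $[0,\omega]$, the sets which have been realized in finite signatures are $\{0\}$ (Herwig, Lempp and Ziegler \cite{HLZ}); $[0,n]$, $[0,\omega)$ and $\{\omega\}$ (Andrews \cite{A1,A2}); and $[0,n]\cup\{\omega\}$ (Andrews and Mermelstein \cite{AM1}).
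\item[(2)] A disintegrated strongly minimal theory in a finite signature has spectrum $\emptyset$, $\{0\}$ or $[0,\omega]$ (Andrews and Medvedev \cite{AMed}).
\item[(3)] The spectrum of a model complete strongly minimal theory with a flat, non-disintegrated geometry is one of the sets in (1) or a subset of $\{0,1,2\}$ (Andrews and Mermelstein \cite{AM2}). This leaves the four sets $\{1\}$, $\{2\}$, $\{0,2\}$ and $\{1,2\}$ undecided.
\end{enumerate}

Each set in (1) meets $\omega$ in an initial segment. So these results leave open whether, in a finite signature, $\A_{m+1}$ can be computable when $\A_m$ is not. Our main result is that it can, and that there is no constraint at all on any finite part of the chain:

\begin{enumerate}
\item[(4)] If $X\subseteq\omega+1$ is finite, or is cofinite and contains $\omega$, then $X=\Spec(T)$ for some $\aleph_1$-categorical theory $T$ in a finite relational signature (Theorem \ref{main}).
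\end{enumerate}

For example, $[1,\omega]$, every singleton, and the complement of $\{n\}$ for every finite $n$ all occur. In the opposite direction we show:

\begin{enumerate}
\item[(5)] The spectrum of a model complete strongly minimal theory which is not locally modular meets $\omega$ in an initial segment. In particular, none of the four sets in (3) occurs (Theorem \ref{mc}).
\end{enumerate}

Part of the proof of (4) resembles an idea of Evans and Ferreira \cite{EF}. They showed that the geometry of one of Hrushovski's strongly minimal sets \cite{EH} does not remember the relations which produced it. Their proof moves along a chain of finite structures and trades the relations for different ones, which give the same geometry and are placed so as to respect Hrushovski's multiplicity bounds. We make simpler trades, by relabelling edges, in the course of a computable construction (Lemma \ref{limit}), and we compare the resulting structures by a back-and-forth argument which retains only their low-dimensional relations (Lemmas \ref{skel} and \ref{bf}). This gives reducts of a single strongly minimal set, each of which excludes just one dimension from the spectrum. In Section 4 we code these reducts into double covers of a graph, which needs only finitely many symbols and creates no new dependence between points.

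Several ingredients are borrowed. The diagonalization in Section 3 descends from \cite{HKS} and \cite{A1}. Making exceptions for tuples of small dimension goes back to \cite{G,K}, and the closest earlier construction to ours is that of \cite{AM1}. Lemma \ref{marker} is a form of Marker's extension \cite{M}, as used by Goncharov and Khoussainov \cite{GK}.

The theories in (4) are not strongly minimal, and (4) is not a full description of the spectra in finite signatures. Our coding needs a bound on the arities of the relations being coded. We do not know whether a spectrum in a finite signature can be both infinite and coinfinite, or whether every cofinite set omitting $\omega$ occurs.

\section{Hrushovski constructions and their skeletons}

We need a version of the construction in \cite{EH} with infinitely many symbols. The arguments are those of \cite{EH}, apart from Lemmas \ref{prop}, \ref{skel} and \ref{limit}. We include them as our conventions are slightly different.

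\subsection{Predimension and dimension}

Fix $r\ge2$. Let $L=\{S_0,S_1,\ldots\}$ be a computable relational language with infinitely many symbols of each of the arities $1,\ldots,r$, and no others. Relations will hold only on tuples of distinct elements. An \textit{edge} of an $L$-structure is a pair $(S,\bar a)$ such that $S(\bar a)$ holds. A \textit{subgraph} is obtained by selecting some points and some of the edges on them, whereas a subset always carries all of its edges.

For finite $A$, let $\delta(A)$ be the number of points minus the number of edges. Let $\C_0$ be the class of $L$-structures, finite or infinite, whose finite subgraphs all have $\delta\ge0$. For finite $P$, let $\delta(P/C)$ be $|P\setminus C|$ minus the number of edges which lie in $P\cup C$ and not in $C$. We write $C\le N$, and call $C$ \textit{self-sufficient}, if $\delta(P/C)\ge0$ for all finite $P\subseteq N$. For $N\in\C_0$, the \textit{dimension} $d(U)$ of a finite $U\subseteq N$ is the least value of $\delta$ on finite sets containing $U$.

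We use the following standard facts from \cite{EH}. The function $\delta$ is submodular and $\le$ is transitive. The function $d$ is the dimension function of a pregeometry, whose closure we denote by $\cl$. If $U\subseteq W$ and $\delta(W)=d(U)$, then $W\le N$. If $C\in\C_0$ and $C\le N$, then $N\in\C_0$ and dimensions in $C$ and $N$ agree. If $A\le N$ is finite and $c\notin\cl(A)$, then $A\cup\{c\}$ is self-sufficient and has no edge through $c$.

The \textit{$l$-skeleton} $N^l$ of $N\in\C_0$ has the same points as $N$, and its edges are the edges of $N$ of dimension at most $l$. Say that $N$ has \textit{height $\le l$} if $N=N^l$. A finite subgraph with $\delta\le l$ lies wholly in $N^l$, so $N^l$ has height $\le l$. An $n$-ary edge has dimension less than $n$, so $N^r=N$.

\subsection{The multiplicity bounds}

A \textit{pattern} is a finite structure $Z$, partitioned into a \textit{base} $Y$ and a non-empty set $P$, such that:
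\begin{itemize}
\item every edge meets $P$, and every point of $Y$ is on an edge;
\item $\delta(P/Y)=0$, and $\delta(Q/Y)>0$ whenever $\emptyset\ne Q\subsetneq P$.
\end{itemize}
Suppose $Y$ has been identified with a subset of $N$. A \textit{copy} of $Z$ over $Y$ is an embedding of $Z$ as a subgraph of $N$ which fixes $Y$. When we say that copies are disjoint, or meet or lie in some set of points, we refer to the images of $P$. Disjoint copies have no common edge. We write $N\oplus_YZ$ for the result of adding the points of $P$ and the edges of $Z$ to $N$. Note that $N\le N\oplus_YZ$.

Put $\mu(Y)=(|Y|+2)^2$. Let $\C$ consist of those $N\in\C_0$ in which no pattern has more than $\mu(Y)$ disjoint copies over the same base $Y$. This class is elementary and closed under subgraphs, and membership is decidable for finite structures given by their lists of edges.

\begin{lem}\label{count}
Suppose $C\le N\in\C_0$, and $P_1,\ldots,P_n$ are disjoint copies of $Z$ over $Y$ in $N$.
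\begin{enumerate}
\item[(i)] If $Y\subseteq C$, then each $P_i$ lies in $C$ or is disjoint from $C$. In the second case $C\cup P_i$ is self-sufficient and is isomorphic to $C\oplus_YZ$ over $C$.
\item[(ii)] If $Y\not\subseteq C$, then at most $|Y|$ of the $P_i$ meet $C$.
\end{enumerate}
\end{lem}

\begin{proof}
If $P_i$ meets both $C$ and its complement, then by the definition of a pattern more than $|P_i\setminus C|$ edges of this copy meet $P_i\setminus C$. This is impossible in (i). If $P_i$ is disjoint from $C\supseteq Y$, then $\delta(P_i/C)=0$ and there can be no further edges. This proves (i).

For (ii), fix $y\in Y\setminus C$. A copy lying in $C$ has an edge through $y$. So every copy which meets $C$ has more than $|P_i\setminus C|$ edges not contained in $C$. If there are $n'$ such copies and $Q$ is their union, then $0\le\delta(Y\cup Q/C)\le|Y|-n'$.
\end{proof}

\begin{lem}\label{obst}
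Suppose $N\in\C$, and let $N'=N\oplus_YZ$ have new points $P$. Suppose a pattern $Z'$ has $\mu(Y')+1$ disjoint copies over $Y'$ in $N'$. Then $Z'$ is isomorphic to a subgraph of $Z$, and one of the following holds:
\begin{enumerate}
\item[(a)] $N$ contains $\mu(Y)$ disjoint copies of $Z$ over $Y$;
\item[(b)] $Y'$ meets $P$ and is contained in $Y\cup P$, and at least $(|Y'|+1)^2$ of the copies of $Z'$ lie in $P$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose $Y'\subseteq N$. Some copy does not lie in $N$. By Lemma \ref{count}(i) it lies in $P$ and has predimension $0$ over $N$. So it equals $P$, and its edges are exactly the new edges. Thus $Y'=Y$ and $Z'$ is $Z$, and the other copies give (a).

Otherwise, Lemma \ref{count}(ii) shows that at least $\mu(Y')+1-|Y'|\ge(|Y'|+1)^2$ copies lie in $P$. All edges of such a copy are edges of $Z$, and they cover $Y'$. This gives (b).
\end{proof}

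The next lemma says that an edge which has small dimension in many copies has small dimension in all of them.

\begin{lem}\label{prop}
Let $\rho$ be an edge of a pattern $Z$. Suppose $N\in\C_0$ contains $(|Y|+1)^2$ disjoint copies of $Z$ over $Y$, in each of which the image of $\rho$ has dimension at most $l$. Then the same is true in every copy of $Z$ over $Y$ in $N$.
\end{lem}

\begin{proof}
Let $P_i$ be the given copies and $\rho_i$ the images of $\rho$. Choose finite $W_i\supseteq\rho_i$ with $\delta(W_i)=d(\rho_i)$, so that $W_i\le N$. If some $W_i$ contains $Y$, then $d(Y)\le l$. As every copy lies in $\cl(Y)$, we are then done.

Otherwise each $W_i$ meets at most $|Y|$ of the copies, by Lemma \ref{count}(ii). Choosing greedily and renumbering, we can assume that $W_i\cap P_j=\emptyset$ for $1\le i<j\le|Y|+1$. Put $B_0=Y$ and $B_j=B_{j-1}\cup P_j\cup W_j$, and let $W_j'=W_j\cap(B_{j-1}\cup P_j)$. As $W_j'$ contains $\rho_j$, we have $\delta(W_j')\ge\delta(W_j)$. Also $P_j$ is disjoint from $B_{j-1}$. Hence
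\[\delta(B_j)\le\delta(B_{j-1}\cup P_j)+\delta(W_j)-\delta(W_j')\le\delta(B_{j-1}\cup P_j)\le\delta(B_{j-1}).\]
As $\delta(B_0)\le|Y|$, equality holds throughout for some $j\le|Y|+1$. For this $j$ we have $\delta(W_j')\le l$, and the only edges of $B_{j-1}\cup P_j$ which meet $P_j$ are those of the copy.

Write $V=W_j'\cap B_{j-1}$ and $Q=W_j'\cap P_j$. Take any copy of $Z$ over $Y$, let $q\mapsto q^*$ be the natural map from $P_j$ to it, and put $Q_1=\{q\in Q:q^*\in V\}$. The edges of $W_j'$ which meet $Q\setminus Q_1$ map to distinct edges of $V\cup Q^*$ not contained in $V$. Moreover $\delta(Q_1/V)\ge0$, as $Z$ is a pattern. So
\[\delta(V\cup Q^*)\le\delta(V)+\delta(Q/V\cup Q_1)=\delta(W_j')-\delta(Q_1/V)\le l.\]
The image of $\rho$ in this copy lies in $V\cup Q^*$, as required.
\end{proof}

\subsection{Closed structures and their skeletons}

Call $N$ \textit{$l$-closed} if it is in $\C$ and has height $\le l$, and no extension $N\oplus_YZ$ has both of these properties. By \textit{closed} we mean $r$-closed. The closed structures form an elementary class, because by Lemma \ref{obst} only finitely many $Z'$ have to be considered for each $Z$.

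If $P$ is a singleton, then case (b) of Lemma \ref{obst} cannot arise. So closed structures have the following property.
\begin{enumerate}
\item[($*$)] If $S$ has arity $n+1$ and $\bar a$ is an $n$-tuple of distinct points, then $S(\bar a,c)$ holds for some $c$.
\end{enumerate}

\begin{lem}\label{skel}
If $N$ is closed, then $N^l$ is $l$-closed.
\end{lem}

\begin{proof}
Suppose that $N^l\oplus_YZ$ is in $\C$ and has height $\le l$. Then it is the $l$-skeleton of $N'=N\oplus_YZ$. As $N'\notin\C$, Lemma \ref{obst} applies.

In case (b), the edges of the copies of $Z'$ lying in $P$ have dimension at most $l$. By Lemma \ref{prop}, all $\mu(Y')+1$ copies are subgraphs of $N^l\oplus_YZ$, which is a contradiction.

In case (a), add $(|Y|+1)^2$ new copies of $Z$ over $Y$ to $N$. Their edges have dimension at most $l$, and dimensions in $N$ are unchanged. By Lemma \ref{prop}, the $\mu(Y)$ old copies are subgraphs of $N^l$. Again this contradicts $N^l\oplus_YZ\in\C$.
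\end{proof}

\begin{lem}\label{bf}
Let $N$ and $N_1$ be $l$-closed.
\begin{enumerate}
\item[(i)] Suppose $A\le N$ is finite, and $A\oplus_YZ$ is in $\C$ and has height $\le l$. Then $A\oplus_YZ$ is isomorphic over $A$ to a self-sufficient subset of $N$.
\item[(ii)] Suppose $N$ and $N_1$ are countable and of infinite dimension. Then every isomorphism between finite self-sufficient subsets extends to an isomorphism $N\to N_1$. This can be taken to be computable in the jump of the join of the two atomic diagrams.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The structure $N'=N\oplus_YZ$ has height $\le l$, so it is not in $\C$. Suppose we are in case (b) of Lemma \ref{obst}. We have $Y'\subseteq A\cup P\le N'$ and $A\cup P\in\C$, so by Lemma \ref{count}(i) some copy of $Z'$ is disjoint from $A\cup P$. Then a point of $Y'\cap P$ shares an edge with a point of $N\setminus A$, which is impossible. So (a) holds. The $\mu(Y)$ copies do not all lie in $A$, as $A\oplus_YZ\in\C$. Now use Lemma \ref{count}(i).

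(ii) We check that these finite isomorphisms form a back-and-forth system. Let $f$ have domain $A$, and let $c\in N$. If $c\notin\cl(A)$, send it to any point outside $\cl(f(A))$. If $c\in\cl(A)\setminus A$, take a finite $W\supseteq A\cup\{c\}$ with $\delta(W)=\delta(A)$. Let $P$ be a minimal non-empty subset of $W\setminus A$ with $\delta(P/A)=0$. Then $A\cup P$ has the form $A\oplus_YZ$. It is self-sufficient, so it has height $\le l$, and (i) allows us to extend $f$ to it. Repeating this, we extend $f$ to $W$. The other direction is symmetric. Finally, membership of the system is $\Pi^0_1$ in the diagrams.
\end{proof}

We now build closed structures, allowing the edges to be exchanged along the way. Fix a computable list of the patterns. The \textit{$s$-th enlargement} of a finite $A\in\C$ is obtained as follows. First add an isolated point. Then go through the first $s$ patterns and all identifications of their bases with subsets of $A$, adding a new copy each time, provided that the result stays in $\C$. New points are always the least unused natural numbers.

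A \textit{relabelling} of $A$ takes some of the edges with one symbol $R$ and gives them instead a symbol $R'$, of the same arity, which does not occur in $A$.

\begin{lem}\label{limit}
Let $A_0=\emptyset$. For each $s$, let $A_s'$ be $A_s$ or a relabelling of it, and let $A_{s+1}$ be the $s$-th enlargement of $A_s'$. Suppose that each symbol is involved in only finitely many relabellings. Then all of these structures are in $\C$. Moreover, the structure $B$ on $\omega$ whose edges are those present in all but finitely many $A_s$ is closed and has infinite dimension.
\end{lem}

\begin{proof}
Changing $R'$ back to $R$ is a bijection from the edges of $A_s'$ to those of $A_s$. It preserves $\delta$, and it takes disjoint copies of a pattern to disjoint copies of a pattern with the same base. So $A_s'\in\C$ whenever $A_s\in\C$.

Each finite subgraph of $B$ is a subgraph of $A_t$ for all large $t$, so $B\in\C$. A basis of $A_s$ has $s$ elements. It remains independent in every later $A_t$, and hence in $B$.

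Suppose $B\oplus_YZ\in\C$, and let $\Sigma$ be the set of symbols occurring in $Z$. At every sufficiently late stage, the pair $(Y,Z)$ is considered for some finite $A\in\C$ whose $\Sigma$-reduct is a subgraph of $B$. The $\Sigma$-reduct of $A\oplus_YZ$ is then in $\C$, so $A\oplus_YZ\in\C$ by Lemma \ref{obst}. Thus a copy is added at every late stage, and these copies survive in $B$. This contradicts $B\in\C$.
\end{proof}

Let $M$ be the computable structure obtained when there are no relabellings. Fix independent $b_0,b_1,\ldots\in M$. Put $M_m=\cl(b_0,\ldots,b_{m-1})$ for finite $m$, and $M_\omega=M$. Each $M_m$ is a computably enumerable (c.e.)\ subset of $M$.

\begin{lem}\label{sm}
The theory of $M$ is strongly minimal, and $\acl=\cl$ in $M$. Its countable models are, up to isomorphism, the elementary substructures $M_m$ for $m\le\omega$. In particular these are closed.
\end{lem}

\begin{proof}
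A countable elementary extension $N$ of $M$ is closed and of infinite dimension. A pattern has only finitely many copies over a given base in $N$. Indeed, by Lemma \ref{count}(i), a finite self-sufficient set which contains the base and a maximal disjoint family of copies contains every copy. For finite $A$, each point of $\cl(A)$ is reached from a basis of $A$ by adding finitely many copies of patterns. So $\cl(A)\subseteq\acl(A)$.

By Lemma \ref{bf}(ii), the infinitely many points outside $\cl(A)$ are conjugate over $A$. Hence $\cl(A)=\acl(A)$, and there is just one non-algebraic $1$-type over $A$. Finally, $M_0$ is infinite by ($*$) for the unary symbols, so each $M_m$ is an elementary substructure.
\end{proof}

\section{Excluding dimensions from the spectrum}

By a \textit{family} we mean a sequence $W=(W_j:j\in\omega)$ of $\emptyset$-definable relations on $M$, of arity at most $r$, such that the arity of $W_j$ is computable from $j$ and a defining formula can be found using $\emptyset'$. Say that $(M_m;W)$ is \textit{enumerable} if there is a bijection $\omega\to M_m$ under which the $W_j$ pull back to uniformly c.e.\ relations. Say that it is \textit{tame} if there is such a bijection which is computable in $\emptyset'''$.

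\begin{thm}\label{fam}
Suppose $k+2\le r$. For each of the following statements there is a family $W$ which satisfies it, where in {\rm(iii)} we assume $k\ge1$.
\begin{enumerate}
\item[(i)] $(M_m;W)$ is not enumerable if $m=k$, and is tame otherwise.
\item[(ii)] $(M_m;W)$ is not enumerable if $k\le m<\omega$, and is tame otherwise.
\item[(iii)] $(M_m;W)$ is not enumerable if $k\le m\le\omega$, and is tame otherwise.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\Lambda^p_t(\bar x)$ be the existential formula saying that $\bar x$ lies in a subgraph which has at most $t$ points, uses only $S_0,\ldots,S_t$, and has $\delta\le p$. These formulas get weaker as $t$ increases, and $d(\bar a)\le p$ if and only if $\Lambda^p_t(\bar a)$ holds for some $t$.

Part (iii) is straightforward. Let $\emptyset=K_0\subseteq K_1\subseteq\cdots$ enumerate the halting set $K$, and let $\bar x$ have length $k$. If $j\notin K$, let $W_j(\bar x)$ always hold. Otherwise let it be $\Lambda^{k-1}_t(\bar x)$, where $t$ is greatest with $j\notin K_t$. When $m<k$, a tuple of $M_m$ is in $W_j$ exactly if it satisfies $\Lambda^{k-1}_t$ for some $t$ with $j\notin K_t$. This is a c.e.\ condition. When $m\ge k$, the set of $j$ for which $W_j(b_0,\ldots,b_{k-1})$ holds is the complement of $K$, which is not c.e.

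We prove (i) and (ii) together, taking $l=k$ for (i) and $l=r$ for (ii). We construct a computable sequence $A_s$ as in Lemma \ref{limit}, along with provisional definitions of the $W_j$.

\medskip

\noindent\textit{Terminology:\/} Fix a computable list in which each pair $(S,t)\in L\times\omega$ occurs infinitely often. If $(S,t)$ is the $j$-th pair, then at stage $j$ the \textit{name} $j$ receives the formula
\[S(\bar x)\wedge\Lambda^l_t(\bar x).\]
We call $j$ an \textit{$S$-name}, and say that it \textit{mentions} $S,S_0,\ldots,S_t$. From stage $j$ it is \textit{intact} for as long as it keeps this formula. To \textit{cancel} a name is to replace its formula by one which is always true.

There is a \textit{strategy} $e$ for each pair consisting of (an index for) a uniformly c.e.\ sequence $(W_j^e)$ of relations on $\omega$ and a tuple $\bar b$ of at least $k$ distinct natural numbers. Write $\bar b'$ for the first $k$ entries of $\bar b$. The strategy holds a $(k+1)$-ary symbol $R_e$, which may change. Once it has acted, it also has a fixed \textit{witness} $c_e\in\omega$ and a \textit{retained name}.

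A \textit{certificate} for $e$ and $c\in\omega$ consists of a finite structure $D$ on a subset of $\omega$ containing $\bar b$ and $c$, with $\delta(D)\le|\bar b|$, together with a choice of an $S$-name $j$ for each edge $(S,\bar a)$ of $D$. It is \textit{active} at a given stage if, for each edge, the chosen name $j$ is intact and $\bar a$ has already been enumerated into $W_j^e$. Certificates are coded by natural numbers.

A symbol is \textit{fresh} at stage $s$ if it does not occur in $A_s$ and has never been held by a strategy.

\medskip

Stage $s=\langle e,i\rangle$ consists of the following steps.

\medskip

\noindent\textit{Step 1:\/} A new name.\newline
Give the name $s$ its formula. For $j\le s$, let $\psi_j^s$ denote the formula which $j$ has at this point. If $e$ has no symbol, give it a fresh one.

\medskip

\noindent\textit{Step 2:\/} Deciding whether to act.\newline
Write $R=R_e$. Look for $c,j\le s$, with $c=c_e$ if this is defined, such that:
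\begin{enumerate}
\item[($\alpha$)] $j$ is an intact $R$-name and $(\bar b',c)$ has been enumerated into $W_j^e$;
\item[($\beta$)] every active certificate for $e$ and $c$, whose code is less than the number of previous actions of $e$, has an $R$-edge.
\end{enumerate}
If there are none, put $A_s'=A_s$ and go to Step 4. Otherwise take the least such pair. We then say that $e$ \textit{acts}.

\medskip

\noindent\textit{Step 3:\/} Exchanging the edges.\newline
Put $c_e=c$. Choose a fresh $(k+1)$-ary symbol $R'$, which becomes the new $R_e$. Obtain $A_s'$ by giving the symbol $R'$ to all $R$-edges of dimension $k$ in $A_s$. Choose $t\ge\max(s,|A_s|)$ so that $A_s$ uses only $S_0,\ldots,S_t$. Cancel the previous retained name of $e$, if there is one. Make $j$ the retained name, with the formula
\[R'(\bar x)\vee\Lambda^{k-1}_t(\bar x).\]
Cancel all other intact names which mention $R$.

\medskip

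\noindent\textit{Step 4:\/} Enlargement.\newline
Let $A_{s+1}$ be the $s$-th enlargement of $A_s'$.

\medskip

This completes the construction. Each name changes its formula at most twice. Let $W_j$ be defined by the final formula of $j$; then $W$ is a family. Each symbol is involved in at most two relabellings, so Lemma \ref{limit} gives a closed, infinite-dimensional limit $B$, which is computable in $\emptyset'$.

A name stays intact forever if it is introduced after the last relabelling involving a symbol which it mentions. Consequently:
\begin{enumerate}
\item[($\dagger$)] if $(S,\bar a)$ is an edge of $M$ of dimension at most $l$, then $W_j(\bar a)$ holds for some permanently intact $S$-name $j$.
\end{enumerate}

\medskip

\noindent\textit{Claim 1:\/} If $m<k$, then $(M_m;W)$ is tame.

\smallskip

We show that a tuple $\bar a$ of $M_m$ is in $W_j$ if and only if it satisfies $\psi_j^s\wedge\Lambda^{k-1}_s$ in $M$ for some $s\ge j$. If $W_j(\bar a)$ holds, then any large $s$ will do, as $d(\bar a)<k$. Conversely, any formula which later replaces $\psi_j^s$ is a consequence of $\Lambda^{k-1}_s$. All of these formulas are existential, so any computable bijection $\omega\to M_m$ is as required. \hfill$\Box_{Claim}$

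\medskip

\noindent\textit{Claim 2:\/} The $W_j$ are uniformly c.e.\ on $B$, and $(M_\omega;W)$ is tame.

\smallskip

We first show that $A_s\models\psi_j^s(\bar a)$ implies $A_{s+1}\models\psi_j^{s+1}(\bar a)$. Our formulas are preserved when points and edges are added, so only Step 3 needs attention. This step leaves every subgraph with $\delta<k$ unchanged. Cancelled names cause no difficulty, and the names which remain intact do not mention $R$. For the retained name of another strategy, both disjuncts are preserved. For the new retained name, $\bar a$ carries an $R$-edge in $A_s$. Either this becomes an $R'$-edge, or it has dimension less than $k$. In the second case $\Lambda^{k-1}_t(\bar a)$ holds in $A_s'$, by the choice of $t$.

The final formula of $j$ involves finitely many symbols, and eventually these are not relabelled. It follows that $B\models W_j(\bar a)$ if and only if $A_s\models\psi_j^s(\bar a)$ for some $s\ge j$, which is a c.e.\ condition. By Lemma \ref{bf}(ii) there is an isomorphism $B\to M$ which is computable in $\emptyset''$. \hfill$\Box_{Claim}$

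\medskip

\noindent\textit{Claim 3:\/} If $l=k<m<\omega$, then $(M_m;W)$ is tame.

\smallskip

Take distinct $(k+2)$-ary symbols $Q_1,\ldots,Q_n$. By ($*$) there are $c_i\in M_m$ with $Q_i(b_0,\ldots,b_k,c_i)$. As $b_0,\ldots,b_k$ are independent, the $c_i$ are distinct, and the set $\{b_0,\ldots,b_k,c_1,\ldots,c_n\}$ is self-sufficient and has no other edges. These edges have dimension $k+1$. So in the skeleton $M_m^k$ this set is self-sufficient and has no edges at all, and is therefore independent. As $n$ is arbitrary, $M_m^k$ has infinite dimension. So has $B^k$, since deleting edges cannot lower dimensions.

By Lemmas \ref{skel} and \ref{bf}(ii) there is an isomorphism $B^k\to M_m^k$ which is computable in $\emptyset'''$. Each of our formulas has the same meaning in a structure as in its $k$-skeleton, because the edges witnessing it have dimension at most $k$. So the isomorphism preserves every $W_j$, and we can apply Claim 2. \hfill$\Box_{Claim}$

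\medskip

\noindent\textit{Claim 4:\/} If $k\le m<\omega$ and $M_m$ has height $\le l$, then $(M_m;W)$ is not enumerable.

\smallskip

Suppose otherwise. Identify $M_m$ with $\omega$ so that the $W_j$ are uniformly c.e., and let $e$ be the strategy for this sequence and a basis $\bar b$ of $M_m$. Thus $W_j^e=W_j$ for all $j$.

Suppose first that $e$ acts infinitely often. As $c_e\in\cl(\bar b)$, there is a finite $D\subseteq M_m$ containing $\bar b$ and $c_e$ with $\delta(D)=m$. By ($\dagger$) we can make $D$ into a certificate whose names are permanently intact and which is active at all late stages. At a sufficiently late action of $e$, condition ($\beta$) says that $D$ has an edge with the current symbol $R_e$. But Step 3 leaves no name for that symbol intact. This is a contradiction.

So $e$ acts only finitely often. Let $R$ be its final symbol. If $e$ never acts, use ($*$) to find $c$ with $R(\bar b',c)$. By ($\dagger$), condition ($\alpha$) holds for this $c$ at all late stages, and ($\beta$) is vacuous. So $e$ does act.

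The last retained name of $e$ has final formula $R\vee\Lambda^{k-1}_t$ for some $t$, and by ($\alpha$) this is true of $(\bar b',c_e)$. As $d(\bar b')=k$, we have $R(\bar b',c_e)$. By ($\dagger$) again, ($\alpha$) holds for $c_e$ at all late stages. Now consider a certificate for $e$ and $c_e$ which is active at infinitely many stages. Its names are permanently intact, so it is a subgraph of $M_m$. If it had no $R$-edge, then adding the edge $R(\bar b',c_e)$ would give a subgraph containing $\bar b$ with $\delta<m$, which is impossible. As ($\beta$) concerns only finitely many certificates, it too holds at all late stages. So $e$ acts again, and this is a contradiction. \hfill$\Box_{Claim}$

\medskip

The structure $M_k$ has height $\le k$, and every $M_m$ has height $\le r$. So (i) follows from Claims 1--4, and (ii) from Claims 1, 2 and 4.
\end{proof}

\section{Finite signatures}

\subsection{Hiding relations}

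The following lemma allows us to link several presentations by maps which are only arithmetical. The method is from \cite{M} and \cite{GK}.

\begin{lem}\label{marker}
Let $\K$ be an elementary class of infinite structures in a finite relational signature, some of whose symbols are designated as visible, and let $q\ge1$. There is an elementary class $\K^*$ in a finite relational signature, and a cardinality-preserving bijection $\A\mapsto\A^*$ from the isomorphism types in $\K$ to those in $\K^*$, such that:
\begin{enumerate}
\item[(i)] $\A$ is uniformly definable in $\A^*$, with its universe and visible relations given by atomic formulas;
\item[(ii)] if $\A$ has a presentation on $\omega$ in which the visible relations are computable and the others are $\Sigma^0_q$, then $\A^*$ has a computable presentation.
\end{enumerate}
\end{lem}

\begin{proof}
Let $E$ be a relation of $\A$ which is not visible. Put
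\[E^+=\{(\bar x,u,v):E(\bar x)\mbox{ or }u=v\}.\]
Adjoin a copy of $E^+$ as new elements, distinguished by a unary predicate. Replace $E$ by the complement of the graph of the map which sends each new element to the corresponding tuple. The old and new structures determine each other, the new structures form an elementary class, and (i) holds. We show that if $E$ is $\Sigma^0_{n+1}$ with $n\ge1$, then the new relation can be presented as a $\Sigma^0_n$ relation, and that if $E$ is $\Sigma^0_1$, then it can be presented as a computable one. The other relations are not affected, so finitely many such steps prove the lemma.

If $E$ is $\Sigma^0_1$, use a computable bijection $\omega\to E^+$. For $n\ge1$, we need a bijection $g$ from a computable set onto $E^+$ whose graph is $\Pi^0_n$. Let $\Delta\subseteq E^+$ be the infinite computable set given by $u=v$. Write
\[z\in E^+\setminus\Delta\iff\exists y\,H(z,y),\]
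where $H$ is $\Pi^0_n$ and there is at most one $y$ for each $z$. (Start from a definition $\exists a\forall w\,\theta$ with $\theta$ computable in $\emptyset^{(n-1)}$. Let $y$ code the least suitable $a$, together with the least counterexamples $w$ for the smaller values.) The complement of $H$ is infinite and c.e.\ in $\emptyset^{(n-1)}$, so there is a bijection $f$ from $\Delta$ onto it which is computable in $\emptyset^{(n-1)}$. Put $g(z,y)=z$ if $H(z,y)$ holds, and $g(z,y)=f^{-1}(z,y)$ otherwise.
\end{proof}

\subsection{Coding by double covers}

Fix a binary symbol of $L$. For $N\equiv M$, let $\Gamma$ be the undirected graph on $N$ which it determines. As $N\in\C_0$, each component of $\Gamma$ contains at most one cycle. Let $\Gamma_j$ be the union of the components which contain a cycle of length $2j+3$.

Each $\Gamma_j$ is non-empty. To see this, note that a directed cycle is a pattern with empty base. Each of its points is on only two edges, so it contains at most two disjoint copies of any pattern over a given base. Hence it is in $\C$, and Lemma \ref{bf}(i) applies.

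The \textit{bipartite double} of a graph has vertices $(u,\epsilon)$ for $\epsilon\in\{0,1\}$, with $(u,\epsilon)$ adjacent to $(v,1-\epsilon)$ whenever $u$ is adjacent to $v$. It has no odd cycles.

\begin{thm}\label{code}
Let $W^1,\ldots,W^p$ be families. There is a complete theory $T$ in a finite relational signature, $\aleph_1$-categorical and not $\aleph_0$-categorical, such that for all $m\le\omega$:
\begin{enumerate}
\item[(i)] if every $(M_m;W^i)$ is tame, then $m\in\Spec(T)$;
\item[(ii)] if $m\in\Spec(T)$, then every $(M_m;W^i)$ is enumerable.
\end{enumerate}
\end{thm}

\begin{proof}
Include also the family $W^0=(S_j:j\in\omega)$, for which every $(M_m;W^0)$ is tame. By adding dummy variables we can assume that every $W^i_j$ is $r$-ary.

Let $N\equiv M$. For $\bar x\in N^r$ and $0\le i\le p$, let $U_i(\bar x)$ be the union of those $\Gamma_j$ for which $W^i_j(\bar x)$ holds. We define a structure $\F(N)$. Its universe is the disjoint union of $N$ and, for each $i$, a copy $N_i$ of the set $N$ and a set
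\[E_i=\{(\bar x,y,\tau,u,\epsilon):\bar x\in N^r,\ y,u\in N,\ \tau,\epsilon\in\{0,1\}\}.\]
Make $E_i$ into a graph as follows. Whenever $u,v$ are adjacent in $\Gamma$, join $(\bar x,y,\tau,u,\epsilon)$ to $(\bar x,y,\tau,v,\epsilon')$, where $\epsilon'=\epsilon$ if $\tau=1$ and $u\in U_i(\bar x)$, and $\epsilon'=1-\epsilon$ otherwise.

The visible relations of $\F(N)$ are the predicates for $N$, $N_i$ and $E_i$, the adjacency relation on $E_i$, and the graph of the map $E_i\to N_i^r$ given by the coordinate $\bar x$. The other relations are the graph of the natural bijection $N_i\to N$, the graphs of the maps $y,u:E_i\to N$, and the predicate $\tau=1$. There is no symbol for the coordinate $\epsilon$, nor for the relations of $L$. Thus the signature is finite.

\medskip

\noindent\textit{Claim 1:\/} $W^i_j(\bar x)$ holds if and only if the fibre of $E_i$ over $\bar x$ contains a cycle of length $2j+3$.

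\smallskip

Consider the part of this fibre lying over a component $K$ of $\Gamma$. It consists of infinitely many copies of the bipartite double of $K$, together with infinitely many copies of $K$ itself if $K\subseteq U_i(\bar x)$. The claim follows, since $K$ has at most one cycle and $\Gamma_j\ne\emptyset$. \hfill$\Box_{Claim}$

\medskip

\noindent\textit{Claim 2:\/} The class $\K$ of structures isomorphic to some $\F(N)$ is elementary, and $\F(N)\cong\F(N')$ if and only if $N\cong N'$.

\smallskip

By Claim 1 for $W^0$, the $L$-structure on $N$ is uniformly definable in $\F(N)$. This gives the second statement. It also allows us to write axioms saying the following. The predicates partition the universe, the maps $N_i\to N$ are bijections, and $N\equiv M$. The set $E_i$ is partitioned by the values of $(\bar x,y,\tau)$, with no adjacency between different parts. For each value, the map $u$ makes the corresponding part a double cover of $\Gamma$. Finally, for each $n\ge3$, a cycle of length $n$ in $\Gamma$ lifts to two disjoint cycles in this part if and only if either $n$ is even, or $\tau=1$, $n=2j+3$ and $W^i_j(\bar x)$ holds.

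These axioms are true in $\F(N)$. A double cover of a graph is determined, up to isomorphism over the graph, by the set of cycles which lift to two cycles. So every model of the axioms is isomorphic to some $\F(N)$. \hfill$\Box_{Claim}$

\medskip

\noindent\textit{Claim 3:\/} If every $(M_m;W^i)$ is tame, then $\F(M_m)$ has a presentation in which the visible relations are computable and the others are computable in $\emptyset'''$.

\smallskip

Present $N=M_m$ by a computable enumeration of it. Present $N_i$ by a bijection which witnesses tameness for $W^i$. Then the condition $u\in U_i(\bar x)$, for $u\in N$ and $\bar x\in N_i^r$, is c.e. So the set
\[E_i'=\{(\bar x,y,u,\epsilon)\in N_i^r\times\omega\times N\times\{0,1,2\}:\epsilon\ne2\mbox{ or }u\in U_i(\bar x)\}\]
is c.e. Join $(\bar x,y,u,\epsilon)$ to $(\bar x,y,v,\epsilon')$ when $u,v$ are adjacent in $\Gamma$ and either $\{\epsilon,\epsilon'\}=\{0,1\}$ or $\epsilon=\epsilon'=2$. On enumerating $E_i'$ without repetition, we obtain a computable graph with a computable map to $N_i^r$.

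Over each $\bar x$ and each component $K$, the graphs $E_i'$ and $E_i$ have the same description, namely the one given in Claim 1. Match up the copies using fixed bijections between their index sets, with one rule for the case $K\subseteq U_i(\bar x)$ and one for the other case. This gives a graph isomorphism $E_i'\to E_i$ over $N_i^r$ which is computable in $\emptyset'''$. Use it to transfer the remaining relations. \hfill$\Box_{Claim}$

\medskip

Apply Lemma \ref{marker} to $\K$ with $q=4$, and let $T$ be the theory of $\K^*$. By Claim 2 and Lemma \ref{sm}, $T$ is $\aleph_1$-categorical and has no finite models, so it is complete. Its countable models are the pairwise non-isomorphic structures $\F(M_m)^*$. An elementary embedding $\F(M_m)^*\to\F(M_{m'})^*$ induces an elementary embedding $M_m\to M_{m'}$, which forces $m\le m'$. So $\F(M_m)^*$ is the $m$-th model in the chain for $T$.

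Part (i) now follows from Claim 3. For (ii), note that in a computable presentation of $\F(M_m)^*$ the set $N_i$ and the visible relations are computable. By Claim 1, the relations $W^i_j$ are then uniformly c.e.\ on $N_i$.
\end{proof}

\subsection{The spectra}

We can now deduce our main result.

\begin{thm}\label{main}
Suppose $X\subseteq\omega+1$ is finite, or is cofinite and contains $\omega$. Then there is a complete $\aleph_1$-categorical theory $T$ in a finite relational signature with $\Spec(T)=X$.
\end{thm}

\begin{proof}
Choose a finite $n\ge1$ such that $X\cap[n,\omega]$ is $[n,\omega]$, $\{\omega\}$ or $\emptyset$, and put $r=n+2$. For each $k<n$ with $k\notin X$, take the family given by Theorem \ref{fam}(i). If $X\cap[n,\omega]=\{\omega\}$, take also the family given by (ii) with $k=n$. If $X\cap[n,\omega]=\emptyset$, take the one given by (iii) with $k=n$. For $m\in X$, all of these families are tame on $M_m$. For $m\notin X$, one of them is not enumerable on $M_m$. Now apply Theorem \ref{code}.
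\end{proof}

\section{The model complete case}

We finish by showing that a model complete strongly minimal theory cannot behave like this unless it is locally modular. Claims 2 and 3 below follow the approach of \cite{AM2}. The new point is Claim 1, which replaces the use of flatness there by the following theorem: \textit{a strongly minimal theory, each of whose sentences has a finite model, is locally modular}. (Such a theory is unimodular by Pillay \cite{P}, and unimodular strongly minimal theories are locally modular by Hrushovski \cite{EH2}.)

\begin{thm}\label{mc}
Let $T$ be a model complete strongly minimal theory in a computable signature, and suppose $T$ is not locally modular. If $m<n<\omega$ and $n\in\Spec(T)$, then $m\in\Spec(T)$.
\end{thm}

\begin{proof}
Replacing functions and constants by their graphs, we can assume that the signature is relational. Let $N$ be a computable presentation of $\A_n$, and let $A\prec N$ be isomorphic to $\A_m$.

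\medskip

\noindent\textit{Claim 1:\/} $A$ has an infinite c.e.\ subset $C$.

\smallskip

By the theorem just quoted, some $\theta\in T$ has no finite model. Write $\theta$ using $\neg$, $\wedge$ and $\exists$. By strong minimality there is $h$ such that, for every subformula $\exists x\,\psi(x,\bar y)$ of $\theta$ and every $\bar a$, either $\psi(x,\bar a)$ or its negation has at most $h$ solutions. Start with $h+1$ points of $A$. Let $C$ be their closure under the following rule: if $\psi$ is as above, $\bar a$ is in $C$ and $\psi(x,\bar a)$ has at most $h$ solutions, then put these solutions into $C$.

We have $C\subseteq A$, as $A$ is algebraically closed. The rule is given by finitely many formulas, which can be taken to be existential, so $C$ is c.e. If $\bar a$ is in $C$ and $\psi(x,\bar a)$ has a solution in $N$, then it has one in $C$: either all solutions are in $C$, or there are at most $h$ non-solutions. By induction on subformulas, $C\models\theta$. So $C$ is infinite. \hfill$\Box_{Claim}$

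\medskip

\noindent\textit{Claim 2:\/} $A$ is a $\Delta^0_2$ subset of $N$.

\smallskip

By model completeness, $c\in\acl(\bar a)$ if and only if there are an existential formula $\varphi$ and a number $h$ such that $\varphi(c,\bar a)$ holds and $\varphi(x,\bar a)$ has at most $h$ solutions. This is a $\Sigma^0_2$ condition. Let $I\subseteq J$ be bases of $A$ and $N$; these are finite. Then $A=\acl(I)$ is $\Sigma^0_2$. By exchange, $c\notin A$ if and only if some $b\in J\setminus I$ lies in $\acl((J\setminus\{b\})\cup\{c\})$. So the complement of $A$ is also $\Sigma^0_2$. \hfill$\Box_{Claim}$

\medskip

\noindent\textit{Claim 3:\/} $A$ has a computable presentation.

\smallskip

Let $(A[t]:t\in\omega)$ be a computable approximation to $A$. At stage $s$ we have an injection $f$ from a finite initial segment of $\omega$ into $N$. Some of its arguments have been declared \textit{safe}, and their values lie in $C$. We commit ourselves to the atomic diagram, in the first $s$ symbols, which $f$ induces on its domain.

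Call an argument \textit{$t$-good} if it is safe or its value is in $A[t]$. Search for $t\ge s$ for which one of the following occurs.
\begin{enumerate}
\item[(a)] All arguments are $t$-good.
\item[(b)] There is an injection $g$ which induces the same diagram, agrees with $f$ on the $t$-good arguments, and sends the least other argument $x$ into $C$.
\end{enumerate}
The search ends. Indeed, for large $t$ the $t$-good arguments are exactly those with values in $A$. If (a) fails, then $f(x)$ is not algebraic over these values. The formula over them which says that a given choice of $g(x)$ extends to a suitable $g$ is true of $f(x)$. So it defines a cofinite set, and this meets $C$.

In case (b), replace $f$ by $g$ and declare $x$ safe. In either case, finish the stage by appending to $f$ the least element of $A[s]\cap[0,s]$ which is not in its range, if there is one.

The value at $y$ changes only when some $x\le y$ is declared safe, so it is eventually constant. The limit lies in $A$, as otherwise some $x\le y$ would be declared safe at every late stage. Once the approximation has settled at $a\in A$, an argument with value $a$ keeps that value. It follows by induction on $a$ that every $a\in A$ is a limit value. So the limit of $f$ is a bijection $\omega\to A$, and the diagram which it induces is the computable one to which we committed ourselves. \hfill$\Box_{Claim}$

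\medskip

As $A\cong\A_m$, Claim 3 proves the theorem.
\end{proof}

\begin{rem}\rm
The subsets of $\omega+1$ which meet $\omega$ in an initial segment are precisely the sets listed in (1) of the Introduction. As recorded in \cite{AM2}, each of them is the spectrum of a model complete strongly minimal theory with a flat, non-disintegrated geometry. Such a theory interprets no infinite group \cite{EH}, so it is not locally modular. Thus these sets are exactly the spectra of the theories considered in \cite{AM2}. They are also exactly the spectra of all model complete strongly minimal theories which are not locally modular.
\end{rem}

\end{document}
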